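# A short proof of the Bonechi–Qiu–Tarlini theorem on the toric generalised Kähler structure of $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonechi, Qiu and Tarlini expressed Hitchin's toric generalised Kähler structure on $\mathbb{CP}^2$, and its generalised Kähler potential, in terms of elliptic functions. We prove their theorem by calculus for an area-preserving flow of the plane. The potential comes from one time derivative, and the complex structures from the divergence of one vector field. As a complement, we give an explicit range of flow times for which the metric is definite.

## 1. Introduction

**Known results.** Hitchin [H] constructed generalised Kähler structures on del Pezzo surfaces by moving the complex structure along a Poisson flow, following an idea of Joyce recorded in [AGG]. Gualtieri [G1] generalised the construction. The generalised Kähler potential was defined as a generating function in [LRUZ] at regular points, and in [BGZ] for all structures of symplectic type.

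Bonechi, Qiu and Tarlini [BQT, Theorem 1.1] solved Hitchin's flow for the toric Poisson structure on $\mathbb{CP}^2$ and computed both complex structures and the potential. Toric generalised Kähler geometry has been developed further since, for example in [BG, ASU], but I know of no other proof of their formulas.

**What is new.** We give a shorter and more elementary proof of the whole theorem. We include the formulas of the three propositions to which it refers for details [BQT, Propositions 6.4, 6.6, 6.9]. There are three simplifications.

| Step | Proof in [BQT] | Proof here |
|---|---|---|
| Potential | Construct a symplectic groupoid, lift the flow, and find a primitive term by term | Differentiate one 1-form in time (§4) |
| Solution of the flow | The $j$-invariant, the 3-division polynomial, and continuation of the solution to its poles | Uniqueness for an ODE, and cyclic symmetry (§5) |
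| Complex structures | Derivatives of the Weierstrass functions in $g_2,g_3$, and their values at a third of a period | Compute one divergence in two coordinate systems (§6) |

No result of [BQT], [H] or [AGG] is assumed. The only facts about elliptic functions that we use are the textbook ones listed in §2.4. Section 7, which is not needed for the theorem, replaces "small flow time" by explicit bounds.

**Sources of the ideas.** Section 3 is Hitchin's argument combined with a standard type decomposition (compare [G1, EFG]); it is included for completeness. Section 4 recognises the potential as Poincaré's midpoint generating function, whose form for Hamiltonian flows goes back to Marinov [M]; see also [OB]. The flow is the periodic three-site Volterra chain, whose elliptic solution is known independently of [BQT]; see [PPS, §5]. Section 6 is a version of the classical derivation of Picard–Fuchs equations by reduction modulo exact forms. The vector field used there was suggested by the algebraic part of the formula for $I_-$ in [BQT].

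## 2. Definitions and statement

We write $t$ and $c$ for the quantities called $\Delta t$ and $c_3$ in [BQT].

### 2.1 The flow

Let $I_-$ be the standard complex structure on $M=\mathbb{CP}^2$. Put
$$y_k=\frac{|Z_k|^2}{|Z_1|^2+|Z_2|^2+|Z_3|^2}\quad(k\in\mathbb Z/3),\qquad c=y_1y_2y_3,\qquad h=-\tfrac14\log c .$$
On the open torus $U=\{c>0\}$ use the coordinates $w_j=\log(Z_j/Z_3)=x_j+i\theta_j$, $j=1,2$. Then $I_-\partial_{x_j}=\partial_{\theta_j}$, and
$$x_j=\tfrac12\log\frac{y_j}{y_3},\qquad \frac{\partial y_k}{\partial x_j}=2y_k(\delta_{jk}-y_j),\qquad h_j:=\frac{\partial h}{\partial x_j}=\tfrac12(3y_j-1).\tag{1}$$
The form $\rho=\sum dh_j\wedge d\theta_j=\frac32\sum dy_j\wedge d\theta_j$ is a positive multiple of the Fubini–Study form. In particular $\rho$ is smooth on $M$, and $h$ is a strictly convex function of $x\in\mathbb R^2$.

The toric Poisson structure is $\sigma=i\,\partial_{w_1}\wedge\partial_{w_2}$, with inverse $\varpi=i\,dw_1\wedge dw_2$. Set
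$$Q=4\operatorname{Im}\sigma=\partial_{x_1}\wedge\partial_{x_2}-\partial_{\theta_1}\wedge\partial_{\theta_2},\qquad V=Q(\cdot,dh)=h_2\,\partial_{x_1}-h_1\,\partial_{x_2}.$$
Hitchin's flow $\phi_t$ is the flow of $V$. With the notation $u\times v=u_1v_2-u_2v_1$,
$$V\times v=dh(v)\qquad(v\in\mathbb R^2).\tag{2}$$
So $\phi_t$ preserves $\theta$, $c$ and $dx_1\wedge dx_2$.

By (1), $V$ is induced by the system $\dot Z_k=\frac12(y_{k+1}-y_{k+2})Z_k$ on $\mathbb C^3\setminus\{0\}$. This system commutes with scalars and with the compact torus, and it preserves $\sum|Z_k|^2$. Hence $\phi_t$ is a torus-equivariant diffeomorphism of $M$ for every real $t$, and
$$\dot y_k=y_k(y_{k+1}-y_{k+2}).\tag{3}$$
A hat denotes composition with $\phi_t$, as in $\hat y_k=y_k\circ\phi_t$.

### 2.2 The metric

Hitchin's construction, up to a constant factor in the metric, is
$$I_+=\phi_{t*}^{-1}I_-\phi_{t*},\qquad F=\phi_t^*\varpi-\varpi,\qquad g(X,Y)=F(I_-X,Y)+F(I_-Y,X).$$
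A Riemannian metric $g$ that is Hermitian for two complex structures $I_\pm$ is *generalised Kähler* if the forms $\kappa_\pm=g(I_\pm\cdot,\cdot)$ satisfy $d^c_+\kappa_+=-d^c_-\kappa_-$ and this 3-form is closed. Here $d^c=i(\bar\partial-\partial)$. Equivalently, $I_\pm$ are parallel for two metric connections with opposite closed skew torsion [G2].

### 2.3 The potential

In [BGZ] the structure is encoded by a holomorphic symplectic manifold, a Morita equivalence, with a submanifold $L\cong M$ on which the symplectic form $\Omega$ restricts to $F$. The *generalised Kähler potential* in a holomorphic Darboux chart, $\Omega=i\sum dp_j\wedge dq_j$, is a real function $K$ on $L$ such that
$$dK=-\operatorname{Re}\sum p_j\,dq_j\big|_L.\tag{4}$$
When the $q_j$ are coordinates on $L$, this says that $L$ is the graph $p_j=-2\,\partial K/\partial q_j$.

The potential in the theorem is a function on $U$, where the Poisson structures are invertible. Over $U$ the two projections of a Morita equivalence form a Poisson map between symplectic manifolds of equal dimension, hence a local isomorphism. So the definition reduces to the product $(U,I_-)\times(U,I_+)$, with holomorphic coordinates $w$ and $\hat w$ on the two factors, and
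$$\Omega=i\,(d\hat w_1\wedge d\hat w_2-dw_1\wedge dw_2),\qquad L=\text{the diagonal}.$$
Clearly $\Omega|_L=F$. The branch of $\hat w$ is fixed by continuity in $t$, so $\hat w-w=\hat x-x$ on $L$.

A potential depends on the chart. We use the one chosen in [BQT]:
$$q_j=e^{(w_j+\hat w_j)/2},\qquad p_1q_1=w_2-\hat w_2,\qquad p_2q_2=\hat w_1-w_1 .$$
In this chart
$$\sum p_j\,dq_j=\tfrac12(\hat w-w)\times d(\hat w+w).\tag{5}$$
The exterior derivative of (5) is $-i\Omega$, so the chart is indeed Darboux.

### 2.4 Elliptic functions

For $0<c<1/27$, let $\wp$ and $\zeta$ be the Weierstrass functions with invariants
$$g_2=\tfrac1{12}-2c,\qquad g_3=\tfrac c6-\tfrac1{216}-c^2 .$$
We shall see that $4P^3-g_2P-g_3$ has three distinct real roots. In that case the following facts are standard [DLMF, Chapter 23].

* There are half-periods $\omega_1\in\mathbb R_{>0}$ and $\omega_2\in i\mathbb R_{>0}$. On the real line, $\tau\mapsto\wp(\omega_2+\tau)$ is real, smooth and even, with least period $2\omega_1$. It equals the smallest root at $\tau=0$ and increases on $[0,\omega_1]$.
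* We have $\wp''=6\wp^2-g_2/2$, $\zeta'=-\wp$ and $\zeta(z+2\omega_1)=\zeta(z)+2\eta_1$, where $\eta_j=\zeta(\omega_j)$.

Put
$$D=c(1-27c),\qquad \tilde\eta_1=\eta_1+\omega_1\big(\tfrac1{12}-3c\big),\qquad \varsigma=\zeta\Big(\omega_2+\frac{\omega_1s}{\pi}\Big)-\eta_2-\frac{\eta_1s}{\pi}.$$

### 2.5 The theorem

**Theorem** (Bonechi–Qiu–Tarlini).

**(a)** *For every real $t$, the structures $I_\pm$ are torus-invariant complex structures on $M$. The tensors $F$ and $g$ are real and extend smoothly to $M$. For small $t\neq0$, the metric $\operatorname{sgn}(t)\,g$ is positive definite and forms a generalised Kähler structure with $I_\pm$. On $U$,*
$$F=-(I_+^*-I_-^*)d\theta_1\wedge d\theta_2+(I_+^*-I_-^*)d\theta_2\wedge d\theta_1.\tag{6}$$

**(b)** *The generalised Kähler potential is*
$$K=\frac t4\log c+\frac38\int_0^t\sum_{k=1}^3(y_k\circ\phi_u)\log\frac{y_k\circ\phi_u}{y_k}\,du .$$
*Its first term is proportional to a Fubini–Study potential.*

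**(c)** *The open moment triangle minus its centre has coordinates $(c,s)\in(0,\frac1{27})\times\mathbb R/2\pi\mathbb Z$ in which*
$$y_k(c,s)=\frac{c}{\frac1{12}-\wp\big(\omega_2+\frac{\omega_1}{\pi}(s+\frac{2k\pi}3)\big)},\qquad \phi_t(c,s)=\Big(c,\;s+\frac{\pi t}{\omega_1}\Big).$$
*Consequently*
$$K=\frac t4\log c+\frac{3\omega_1}{8\pi}\int_0^{\pi t/\omega_1}\sum_{k=1}^3y_k(c,s+u)\log\frac{y_k(c,s+u)}{y_k(c,s)}\,du .$$

**(d)** *In the coordinates $(c,s,\theta_1,\theta_2)$ we have $Q=\frac{4\pi c}{\omega_1}\partial_c\wedge\partial_s-\partial_{\theta_1}\wedge\partial_{\theta_2}$ and*
$$I_-=\begin{pmatrix}0&-E^{-1}\\E&0\end{pmatrix},\qquad 
E=\begin{pmatrix}\dfrac{1+3y_2-18y_1y_2-6\varsigma(1-3y_2)}{4D}&\dfrac{\omega_1}{2\pi}(3y_2-1)\\[2ex]\dfrac{1+3y_1-18y_1y_2+6\varsigma(1-3y_1)}{4D}&\dfrac{\omega_1}{2\pi}(1-3y_1)\end{pmatrix},$$
*with $\det E=\omega_1/(4\pi c)$. The diagonal blocks of $I_+$ vanish, and*
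$$\begin{aligned}(I_+)^{\theta_j}{}_s&=(I_-)^{\theta_j}{}_s,&\qquad (I_+)^{\theta_j}{}_c&=(I_-)^{\theta_j}{}_c+a\,(I_-)^{\theta_j}{}_s,\\ (I_+)^c{}_{\theta_j}&=(I_-)^c{}_{\theta_j},&(I_+)^s{}_{\theta_j}&=(I_-)^s{}_{\theta_j}-a\,(I_-)^c{}_{\theta_j}.\end{aligned}$$
*Here the right sides are evaluated at $(c,\,s+\pi t/\omega_1)$, and*
$$a=\frac{3\tilde\eta_1\pi t}{\omega_1^2\,c(1-27c)}.$$

The factor $\operatorname{sgn}(t)$ in (a) is left implicit in [BQT]. It is needed because $g$ changes sign at $t=0$.

## 3. The generalised Kähler structure: proof of (a)

The claim about $I_\pm$ holds because $\phi_t$ is an equivariant diffeomorphism. Next,
$$\iota_V\varpi=i\sum h_j\,dw_j=i\,dh-\sum h_j\,d\theta_j .$$
Thus $\mathcal L_V\varpi=-\rho$, and
$$F=-\int_0^t\phi_u^*\rho\,du.\tag{7}$$
So $F$ is real, closed and smooth on $M$. As $t\to0$, we have $g/t\to2\rho(\cdot,I_-\cdot)$ uniformly on the compact manifold $M$. Hence $g/t$ is positive definite for small $t\ne0$.

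Put $\xi=\hat x-x$. Taking the real part of $F=i(d\hat w_1\wedge d\hat w_2-dw_1\wedge dw_2)$ gives
$$F=-d\xi_1\wedge d\theta_2+d\xi_2\wedge d\theta_1.\tag{8}$$
This is (6), since $I_-^*d\theta_j=dx_j$ and $I_+^*d\theta_j=d\hat x_j$.

It remains to check the generalised Kähler equations. For real vectors $X,Y$, the vector $X+iI_+X$ lies in the kernel of $\phi_t^*\varpi$, and $Y+iI_-Y$ lies in the kernel of $\varpi$. Hence $F(X+iI_+X,\,Y+iI_-Y)=0$ on $U$, and by continuity on $M$. The imaginary part of this identity is
$$F(I_+X,Y)=F(I_-Y,X).$$
Therefore $2F(I_\pm\cdot,\cdot)=g\pm b$ for a 2-form $b$. Decompose $F$ into types for $I_\pm$ and compare symmetric and skew parts:
$$g=2F^{1,1}(I_\pm\cdot,\cdot),\qquad \pm b=2i(F^{2,0}-F^{0,2}).$$
So $g$ is Hermitian for $I_\pm$, with $\kappa_\pm=-2F^{1,1}$. The equation $dF=0$ gives $\partial F^{1,1}=-dF^{2,0}$ and $\bar\partial F^{1,1}=-dF^{0,2}$. Hence
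$$d^c_\pm\kappa_\pm=-2i\,d(F^{2,0}-F^{0,2})=\mp\,db .$$
The same equations hold for $(-g,-b)$. ∎

## 4. The potential: proof of (b)

By (5), the real part of $\sum p_j\,dq_j$ on $L$ is
$$\lambda=\tfrac12\,\xi\times d(\hat x+x).$$
This is a 1-form on the $x$-plane that vanishes at $t=0$. Both $\hat x$ and $\xi$ have time derivative $\hat V=V(\hat x)$, and $\frac12(\hat x+x)=\hat x-\frac12\xi$. So
$$\dot\lambda=\hat V\times\big(d\hat x-\tfrac12d\xi\big)+\tfrac12\,\xi\times d\hat V=\hat V\times d\hat x-\tfrac12\,d(\hat V\times\xi).$$
By (2), the first term is $d\hat h=dh$.

For the second term put $\ell_k=\log(\hat y_k/y_k)$, so that $\xi_j=\frac12(\ell_j-\ell_3)$. We have $\sum_k(3\hat y_k-1)=0$, and $\sum_k\ell_k=0$ because $c$ is conserved. By (1) and (2),
$$\hat V\times\xi=\frac14\sum_{k=1}^3(3\hat y_k-1)(\ell_k-\ell_3)=\frac34\sum_{k=1}^3\hat y_k\ell_k .$$
Thus
$$\dot\lambda=-d\Big(\frac14\log c+\frac38\sum_{k=1}^3\hat y_k\ell_k\Big).$$
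Integrating in time gives $\lambda=-dK$, which is (4). The first term of $K$ is $-th$, and $dd^ch=\rho$.

Finally, the $q_j$ are local coordinates on $L$ whenever $g$ is definite. Let $A=\partial\hat x/\partial x$. For $v$ tangent to the $x$-plane, (8) gives
$$g(v,v)=2\,Av\times v.\tag{9}$$
If $g$ is definite, then $A$ has no real eigenvector, so $1+A$ is invertible. Since $\log q=\frac12(x+\hat x)+i\theta$ on $L$, the claim follows. ∎

## 5. The orbits: proof of (c)

The strictly convex function $h$ has its minimum at $x=0$, where $c=1/27$. For $0<c<1/27$, its level set is therefore a closed convex curve around the origin, and is a single periodic orbit. This orbit crosses the ray
$$R=\{x_1=x_2>0\}=\{y_1=y_2>y_3\}$$
once, transversally. Let $\tau$ be the time measured from that crossing.

Put $f=y_1y_2=c/y_3$. By (3), $\dot f=f\,(y_2-y_1)$, so
$$\dot f^2=f^2\big((1-y_3)^2-4f\big)=(f-c)^2-4f^3 .$$
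This cubic in $f$ has signs $+,-,+,-$ at $0,\ c,\ 3c,\ +\infty$. It therefore has three distinct real roots, and only the largest exceeds $3c$. At $\tau=0$ we have $\dot f=0$ and $y_3<1/3$, so $f(0)$ is the largest root.

The substitution $P=\frac1{12}-f$ turns the equation into $\dot P^2=4P^3-g_2P-g_3$. The zeros of $\dot P$ are isolated, since the orbit meets the line $x_1=x_2$ in only two points. Differentiating thus gives $\ddot P=6P^2-g_2/2$. Also, $P$ starts at the smallest root with zero velocity. By uniqueness for this second-order equation, $P=\wp(\omega_2+\tau)$, that is,
$$f=\frac c{y_3}=\frac1{12}-\wp(\omega_2+\tau).\tag{10}$$
The pair $(f,\dot f)$ determines $y_3$ and $y_2-y_1$, hence the point of the orbit. So the orbit has least period $2\omega_1$.

The cyclic permutation of the $y_k$ preserves (3) and acts on the orbit with order three. It is therefore a time shift by a third of the period:
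$$y_{k+1}(\tau)=y_k(\tau\pm2\omega_1/3).$$
In particular $\dot y_3(\pm2\omega_1/3)=\dot y_1(0)$, which is positive by (3). By (10), $y_3$ decreases on $[-\omega_1,0]$, so the sign is $+$.

Set $s=\pi\tau/\omega_1$. Since $R$ is a smooth transversal meeting each of these orbits once, the period is smooth in $c$, and $(c,s)$ are smooth coordinates. The formulas for $y_k$ and $\phi_t$ follow. The formula for $K$ is (b) after rescaling the variable of integration. ∎

## 6. The complex structures: proof of (d)

By (c), $V=\frac\pi{\omega_1}\partial_s$. By (2), $\iota_V(dx_1\wedge dx_2)=-dc/(4c)$. Hence
$$dx_1\wedge dx_2=\frac{\omega_1}{4\pi c}\,dc\wedge ds,\tag{11}$$
which gives the formula for $Q$.

Since $I_-\partial_{x_j}=\partial_{\theta_j}$, the structure $I_-$ has the stated block form with $E=\partial(x_1,x_2)/\partial(c,s)$. The determinant of $E$ is given by (11), and its second column is $\frac{\omega_1}\pi V$.

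The differential of $\phi_t$ fixes $\partial_s$ and $\partial_{\theta_j}$. It sends $\partial_c$ to $\partial_c+a\,\partial_s$, where $a=-\pi t\,\omega_1'/\omega_1^2$ and the prime denotes $d/dc$. Conjugating $I_-$ by this shear gives the four formulas for $I_+$.

It remains to find $\omega_1'$ and the first column of $E$. Both come from the vector field
$$N=\tfrac14(1+3y_2-18f)\,\partial_{x_1}+\tfrac14(1+3y_1-18f)\,\partial_{x_2}.$$
By (1),
$$\begin{aligned}8\,Nh&=(3y_1-1)(1+3y_2-18f)+(3y_2-1)(1+3y_1-18f)\\&=18f-2-18f(1-3y_3)=54c-2 .\end{aligned}$$
So $Nc=-4c\,Nh=D$, and we can write
$$N=D\,\partial_c+\beta V$$
for a smooth function $\beta$ on the punctured plane. The field $N$ is tangent to $R=\{s=0\}$, so $\beta=0$ there.

Now compute the divergence of $N$ with respect to the area form (11) in two ways. In the coordinates $x$, formula (1) gives $\partial_{x_1}y_2=\partial_{x_2}y_1=-2f$ and $(\partial_{x_1}+\partial_{x_2})f=4fy_3=4c$. Hence
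$$\operatorname{div}N=-3f-18c .$$
In the coordinates $(c,s)$, since $\operatorname{div}V=0$,
$$\operatorname{div}N=\frac c{\omega_1}\big((1-27c)\,\omega_1\big)'+V\beta=-27c+\frac{D\omega_1'}{\omega_1}+V\beta .$$
Equate the two expressions and use (10). Along each orbit,
$$\frac{d\beta}{d\tau}=3\wp(\omega_2+\tau)-3\Big(\frac1{12}-3c\Big)-\frac{D\omega_1'}{\omega_1}.\tag{12}$$

Integrate (12) over $0\le\tau\le2\omega_1$. The left side gives zero, and $\wp$ integrates to $-2\eta_1$. Therefore
$$\omega_1'=-\frac{3\tilde\eta_1}{D},$$
which yields the stated value of $a$.

Equation (12) now reads $d\beta/d\tau=3\wp(\omega_2+\tau)+3\eta_1/\omega_1$. Since $\beta=0$ at $\tau=0$, we get $\beta=-3\varsigma$. So
$$\partial_c=\frac{N+3\varsigma V}{D},$$
which is the stated first column of $E$. This completes the proof of the theorem. ∎

## 7. Complement: an explicit range of flow times

The arguments of [H] and [BQT] give definiteness for sufficiently small $t$, without a bound. Formula (9) supplies one.

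**Proposition.** *The tensor $g/t$ is positive definite on $M$ for $0<|t|<2\pi/\sqrt3$. For $|t|\ge\sqrt3\,\pi$ it fails to be definite at some point.*

*Proof.* A point of $M\setminus U$ is fixed by a circle in the torus that rotates exactly one of two affine coordinates. This circle acts nontrivially on $\Lambda^{2,0}$ and $\Lambda^{0,2}$, so the invariant forms $\phi_u^*\rho$ have type $(1,1)$ for $I_-$ at that point. They are nondegenerate for all $u$ and positive at $u=0$, hence always positive. By (7), $g/t>0$ on $M\setminus U$ for every $t\ne0$.

On $U$, formula (8) shows that the $x$-plane and the $\theta$-plane are $g$-orthogonal. They are exchanged by $I_-$, which preserves $g$. By (9), $g/t$ is thus positive exactly when $t^{-1}Av_0\times v_0>0$ for all $v_0\ne0$.

For $v\in\mathbb R^2$ put $v_3=0$, and measure angles with the Euclidean norm
$$\|v\|^2=\frac1{\sqrt3}\sum_{1\le k<l\le3}(v_k-v_l)^2 .$$
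Its area form is $\times$. Differentiating (2) in $x$ shows that the moving vector $v=Av_0$ satisfies
$$\dot v\times v=\operatorname{Hess}_{\hat x}h\,(v,v)=3\Big(\sum\hat y_kv_k^2-\big(\sum\hat y_kv_k\big)^2\Big)>0 .$$
Let $r=\max v_k-\min v_k$. The bracket is a variance, so it is at most $r^2/4$. On the other hand $\|v\|^2\ge\frac{\sqrt3}2r^2$. Thus $v$ turns clockwise, with angular speed $(\dot v\times v)/\|v\|^2$ in $(0,\sqrt3/2]$. For $0<|t|<2\pi/\sqrt3$, the total clockwise angle has the sign of $t$ and absolute value in $(0,\pi)$. This proves the first claim.

At the fixed point $x=0$ the angular speed is $1/\sqrt3$. If $|t|\geq\sqrt3\,\pi$, the total angle there is at least $\pi$ in absolute value. As $x_1=x_2\to-\infty$ the total angle tends to $0$, because $V$ is bounded and so $\hat y\to(0,0,1)$ uniformly on bounded time intervals. By continuity, some vector $v_0\neq0$ at some point turns through exactly $\pi$. Then $g(v_0,v_0)=0$. ∎

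I have not determined the exact threshold between these two bounds.
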